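# RAPID MIXING AT AND BEYOND THE DOBRUSHIN THRESHOLD

Claude

*Autonomous unpublished manuscript*

Dyer, Goldberg and Jerrum proved that random update and systematic scan Glauber dynamics mix rapidly when some norm of a dependency matrix is less than 1. We treat the threshold itself and a range above it. Let $\lambda$ be the spectral radius of the matrix. If $\lambda\le1$ and any two update distributions at a site share mass $\beta$, then both dynamics mix in $O(n^2/(1-\lambda+\beta))$ site updates. No norm enters this bound, and neither term in its denominator can be improved. We then consider heat bath dynamics with conditional probabilities at least $b$ and degree at most $\Delta$. Here we obtain spectral gap at least $(b/\Delta)^K/n$ whenever $\lambda\le 1+(b/\Delta)^K$, where $K$ is an absolute constant. For fixed $b$ and $\Delta$, both dynamics then mix in $O(n\log n)$ updates. The margin above 1 is best possible apart from the value of $K$.

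## 1. Introduction

Glauber dynamics samples from the distribution $\pi$ of a spin system by updating its $n$ sites one at a time, either in random order (*random update*) or in a fixed cyclic order (*systematic scan*). A *dependency matrix* $R$ records, in entry $R_{ij}$, a bound on how far the spin at $i$ can move the update distribution at $j$.

Rapid mixing follows when $R$ is small. This was shown for column sums and row sums in the work of Dobrushin [10] and Bubley and Dyer [7], and for the spectral norm by Hayes [14]. Dyer, Goldberg and Jerrum [11, Lemmas 1 and 2] allowed any matrix norm. If $\|R\|\le\mu<1$, they bound the mixing time of both dynamics asymptotically by

$$n(1-\mu)^{-1}\ln\big((1-\mu)^{-1}J_n/\varepsilon\big)$$

site updates, where $J_n$ is the norm of the all 1's matrix. Such a norm exists exactly when the spectral radius $\lambda(R)$ is less than 1.

This bound has two limitations. It depends on $J_n$, which is not controlled by $\lambda(R)$, and it gives nothing when $\lambda(R)\ge1$. The case of equality is raised in [11, Remark 2] and left aside there.

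Say that a system has *overlap* $\beta\ge0$ if any two update distributions at the same site are within total variation distance $1-\beta$. Every system has overlap 0. We write $\tau_{\rm r}$ for the mixing time of random update, counted in site updates, and $\tau_{\rm s}$ for that of systematic scan, counted in scans.

**THEOREM 1.** *Let $R$ be a dependency matrix for a spin system with overlap $\beta$. Suppose that $\lambda=\lambda(R)\le1$ and $1-\lambda+\beta>0$. Then, for an absolute constant $C$ and all $\varepsilon\le\frac12$,*

$$\tau_{\rm r}(\varepsilon)\le\frac{Cn^2\ln(1/\varepsilon)}{1-\lambda+\beta},\qquad \tau_{\rm s}(\varepsilon)\le\frac{Cn\ln(1/\varepsilon)}{1-\lambda+\beta}.$$

*If $\beta>0$ and $1<\lambda\le1+\beta/(50n)$, then $\tau_{\rm r}(\varepsilon)\le Cn^2\beta^{-1}\ln(1/\varepsilon)$.*

The bound of [11] remains the better one when $J_n$ is polynomial and $\lambda$ is well below 1. In general, however, the order $n^2$ is correct, even for heat bath dynamics with $\lambda\le\frac12$ (Section 2.3). Some condition such as $\beta>0$ is needed at $\lambda=1$, since two sites which copy each other never mix.

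Our main result goes past the threshold. It allows any number $q\ge2$ of spins, and the interactions need not be pairwise. Let $S$ be the symmetric matrix with $S_{ij}=\sqrt{R_{ij}R_{ji}}$. It satisfies $\lambda(S)\le\lambda(R)$.

**THEOREM 2.** *There is an absolute constant $K$ with the following property. Consider heat bath dynamics for a spin system in which every spin has conditional probability at least $b>0$ given all the other spins, and each site is influenced by at most $\Delta\ge1$ others. If*

$$\lambda(R)\le1+(b/\Delta)^K,$$

*or merely $\lambda(S)\le1+(b/\Delta)^K$, then random update Glauber dynamics has spectral gap at least $(b/\Delta)^K/n$.*

**COROLLARY 3.** *Under the hypotheses of Theorem 2, the following hold for every scan order.*

(i) *One scan multiplies the variance of any function by at most $1-(b/\Delta)^{K+2}$.*

(ii) *For fixed $b$ and $\Delta$, we have $\tau_{\rm r}(\frac14)=O(n\log n)$ and $\tau_{\rm s}(\frac14)=O(\log n)$.*

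Section 2.3 shows that the margin above 1 cannot exceed $O(\min\{1/\Delta,\sqrt b\})$ for $\Delta\ge4$ and small $b$. So the true margin is $(b/\Delta)^{\Theta(1)}$. We do not determine the exponent, and our $K$ is large. We expect a margin of order $1/\Delta$ for fixed $b$, but have not proved this. Theorem 2 also does not cover hard constraints.

The proof of Theorem 2 asks when the Dobrushin bound can be nearly tight. We show that near equality forces

$$R_{ij}R_{ki}R_{li}\approx R_{ji}R_{kj}R_{lj}$$

on connected sets of four sites. This relation confines a site of large total influence to an almost isolated clique, and a bounded clique cannot support a slow mode.

### 1.1. Earlier work

Under $\lambda(R)<1$, Wu [21] bounded the spectral gap of heat bath dynamics, and Blanca et al. [2] proved spectral independence (see also Liu [17]). With [9], this gives $O(n\log n)$ mixing when the degree and the marginals are bounded. Marton [18] proved an entropy inequality under $\|R\|_2<1$. Blanca and Rafid [3] transfer variance and entropy inequalities to systematic scan.

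Leake and Oveis Gharan [16] replace $R$ by a matrix of conditional maximal correlations, which lies below $S$ entrywise. They still require spectral radius less than 1, so their criterion and ours are incomparable. Thresholds above Dobrushin's are known for particular models, such as the Ising model [20] and colorings [4]. We know of no earlier result giving a gap of order $1/n$ for all soft systems of bounded degree with $\lambda(R)\le1$.

The closest work to Theorem 1 is that of Bordewich and Dyer [5]. They use a variance estimate in place of contraction, and obtain bounds in terms of the diameter of the coupling metric. We use the same source of progress, together with a concave potential which removes all dependence on the weights of the metric. For Theorem 2 we start from the Bochner method [6], which has recently been applied to spin systems in [8, 15]. The bound on two-site correlations in Lemma 7 is also known [16]. What is new is the analysis of near equality.

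## 2. Preliminaries

### 2.1. Matrices

Let $R$ be a nonnegative matrix. If $w>\mathbf 0$ and $Rw\le\theta w$, then $\lambda(R)\le\theta$. Conversely, if $\theta>\lambda(R)$, then $w=(\theta I-R)^{-1}\mathbf 1$ is such a vector. For symmetric $R$ we may also take $\theta=\lambda(R)$, using a Perron vector on each component.

If $Ry\le\theta y$ and $R^{\rm T}z\le\theta z$, then Cauchy–Schwarz gives $Sw\le\theta w$ for $w_i=\sqrt{y_iz_i}$. Hence $\lambda(S)\le\lambda(R)$.

### 2.2. Glauber dynamics

We use the framework of [11]. Configurations are elements of $[q]^n$. The update $P^{[j]}$ replaces $x_j$ by a sample from a distribution $\mu_j(x,\cdot)$, and satisfies $\pi P^{[j]}=\pi$. It is a *heat bath* update if $\mu_j(x,\cdot)$ is the conditional distribution of $x_j$ under $\pi$ given the other spins.

The *influence* of $i$ on $j$ is the maximum of ${\rm d_{TV}}(\mu_j(x,\cdot),\mu_j(y,\cdot))$ over pairs $x,y$ which differ only at $i$. A dependency matrix is any $R$ with $R_{ij}$ at least this influence. Random update has transition matrix $\frac1n\sum_jP^{[j]}$, and systematic scan has $P^{[1]}\cdots P^{[n]}$. Mixing times are taken from the worst initial state.

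The *$\gamma$-lazy* version of a system performs each update with probability $\gamma\in(0,1]$. It has dependency matrix $(1-\gamma)I+\gamma R$.

### 2.3. The limits of Theorems 1 and 2

The first two examples show that each term of $1-\lambda+\beta$ has the right order.

**EXAMPLE 1.** Take spins $\{0,1\}$, with fixed boundary values $x_0=0$ and $x_{n+1}=1$. Site $j$ receives spin 1 with probability 1 if $x_{j-1}=1$, and with probability $x_{j+1}/16$ otherwise. This is heat bath dynamics for $\pi(0^k1^{n-k})\propto15^k$. The nonzero influences are $R_{j-1,j}=1$ and $R_{j+1,j}=\frac1{16}$. The vector $w_j=4^{-j}$ shows that $\lambda\le\frac12$, so the $\gamma$-lazy version has $\lambda\le1-\gamma/2$.

Start from $k=0$. A random update increases $\mathbb Ek$ by at most $\gamma/n$. A scan, in any order, increases $k$ by $m$ or more only if $m$ specified sites all change to 0. So it increases $\mathbb Ek$ by at most $\sum_{m\ge1}(15\gamma/16)^m\le15\gamma$. Since $\pi(k=n)\ge\frac{14}{15}$, both dynamics need $\Omega(n^2/\gamma)$ site updates.

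In particular, the $O(n\log n)$ bound sometimes quoted under the sole hypothesis that $\lambda(R)$ is bounded below 1, as in [16, Section 1.1], needs a further assumption.

**EXAMPLE 2.** Let $p(k)$ be the median of $\frac14$, $\frac{k+1}{n+1}$ and $\frac34$. A site receives spin 1 with probability $p(k)$ when $k$ other sites have spin 1. This is heat bath dynamics for an exchangeable $\pi$, under which $m=\sum_jx_j$ satisfies

$$\frac{\Pr(m=k+1)}{\Pr(m=k)}=\frac{n-k}{k+1}\cdot\frac{p(k)}{1-p(k)}.$$

The law of $m$ therefore attains its maximum at $n/2$ or more points. So $f=m/n$ has variance at least an absolute constant. The $\gamma$-lazy version has $\lambda\le1$ and overlap $\gamma/2$.

Each $P^{[j]}$ is an orthogonal projection in $L^2(\pi)$, so for any $g$,

$$\|P^{[j]}g-f\|^2\le\|g-f\|^2+\|f-P^{[j]}f\|^2\le\|g-f\|^2+1/(4n^2).$$

(This way of comparing with a product of projections appears in [12].) By convexity, $t$ lazy updates in any order move $f$ by at most $\sqrt{\gamma t}/(2n)$ in $L^2(\pi)$. Again both dynamics need $\Omega(n^2/\gamma)$ site updates.

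The next two examples limit the margin in Theorem 2. Both are Ising models without a field.

**EXAMPLE 3.** On a $\Delta$-regular graph with coupling $J$, we have $\lambda\le\Delta\tanh J$. Take $\Delta\ge3$ and $\tanh J$ just above $1/(\Delta-1)$. Then $b$ is at least an absolute constant and $\lambda\le1+O(1/\Delta)$. Yet the dynamics is exponentially slow on random $\Delta$-regular graphs [13]; see also [20].

**EXAMPLE 4.** On the square torus, take a large horizontal coupling $J$ and vertical coupling $J'=2e^{-2J}$. Horizontal influences are at most $1/(1+e^{-4J'})\le\frac12+J'$, and vertical influences are at most $J'$. Since $b$ has order $e^{-4J}$, we have $\lambda\le1+O(\sqrt b)$. But $\sinh2J\sinh2J'>1$, so there is long-range order [19]. Using the magnetization as a test function shows that the gap is $o(1/n)$.

## 3. Mixing up to the threshold

### 3.1. A concave potential

Run two copies of the dynamics with the same choices of site, and couple each update maximally. If the row vector $\xi\in\{0,1\}^n$ marks the disagreements, then an update at $j$ leaves a disagreement there with probability at most

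$$p_j(\xi)=\min\{1-\beta,(\xi R)_j\}.$$

This is increasing in $\xi$. So the disagreements are dominated by the process which starts from all 1's and, on updating $j$, sets $\xi_j=1$ with probability exactly $p_j(\xi)$. From now on $\xi$ denotes this process, and $t^*$ is the time at which it is absorbed at $\mathbf 0$. By monotonicity and Markov's inequality,

$$\tau(\varepsilon)\le\lceil e\,\mathbb Et^*\rceil\,\lceil\ln(1/\varepsilon)\rceil.\tag{1}$$

Fix $w>\mathbf 0$ with $Rw\le\theta w$. Let $w_{(1)}\le\dots\le w_{(n)}$ be its sorted entries, and let $W_k=w_{(1)}+\dots+w_{(k)}$. For $x\ge0$ put

$$\phi(x)=\sum_{k=1}^n\frac x{x+W_k},\qquad \psi(x)=\sum_{k=1}^n\frac{W_k}{(x+W_k)^3}.$$

Then $0\le\phi\le n$ and $x\phi'(x)\le n/4$, and both $\phi'$ and $\psi$ are decreasing. Summing the identity

$$\frac y{y+W}=\frac x{x+W}+\frac{W(y-x)}{(x+W)^2}-\frac{W(y-x)^2}{(x+W)^2(y+W)}$$

over $W=W_1,\dots,W_n$ gives

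$$\phi(y)\le\phi(x)+\phi'(x)(y-x)-\psi(\max\{x,y\})(y-x)^2.\tag{2}$$

**LEMMA 4.** *Let $A$ be a nonempty set of sites and $\Phi=\sum_{j\in A}w_j$. Then $\Phi/2\le W_l\le3\Phi/2$ for some $l$, and*

$$\Phi\phi'(\Phi)\ge\tfrac29,\qquad \psi(\Phi)\sum_{j\in A}w_j^2\ge\tfrac1{88}.$$

PROOF. Let $l$ be the first index with $W_l\ge\Phi/2$. The sites of $A$ with rank at least $l$ have total weight more than $\Phi/2$. Hence $w_{(l)}\le\Phi$, so $W_l\le3\Phi/2$, and also $\sum_{j\in A}w_j^2\ge w_{(l)}\Phi/2$.

The term $k=l$ alone gives the bound on $\phi'$. At least $\Phi/(4w_{(l)})$ indices $k\le l$ have $W_k\ge\Phi/4$, and each contributes at least $1/(11\Phi^2)$ to $\psi(\Phi)$. This gives the last bound. $\square$

### 3.2. Random update

**LEMMA 5.** *If $\theta\le1$, then $\mathbb Et^*\le88n^2/(1-\theta+\beta)$. If $1<\theta\le1+\beta/(44n)$, then $\mathbb Et^*\le176n^2/\beta$.*

PROOF. Let $\Phi=\xi w$, and suppose that $\xi$ has nonempty support $A$. The expected change in $\Phi$ in one step is at most $(\theta-1)\Phi/n$. Each $j\in A$ is removed with probability at least $\beta/n$. By (2), the expected change in $\phi(\Phi)$ is at most

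$$\frac1n\Big((\theta-1)\Phi\phi'(\Phi)-\beta\psi(\Phi)\sum_{j\in A}w_j^2\Big).$$

By Lemma 4, this is at most $-(1-\theta+\beta)/(88n)$ in the first case. In the second case it is at most $-\beta/(176n)$, using $\Phi\phi'(\Phi)\le n/4$. Since $0\le\phi\le n$, optional stopping gives the result. $\square$

### 3.3. Systematic scan

During a scan, $\xi w$ need not be a supermartingale. We correct for this by charging each disagreement for the updates it has already affected.

**LEMMA 6.** *If $\theta<1$, then $\mathbb Et^*=O(n/(1-\theta+\beta))$ scans, with an absolute implied constant.*

PROOF. At any moment, let $\tilde w_i=w_i-\sum_jR_{ij}w_j$, where the sum is over the sites $j$ updated since the last update of $i$. At time 0 we proceed as if a scan had just ended. Then $0\le\tilde w_i\le w_i$. Put $\Psi=\sum_i\xi_i\tilde w_i$.

Just before site $j$ is updated, $\tilde w_j\ge(1-\theta)w_j+R_{jj}w_j$. So the update changes $\Psi$ to $\Psi'=y+Bw_j$, where $B$ is Bernoulli with mean $p=p_j(\xi)$ and

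$$0\le y\le\Psi-(\xi R)_jw_j-(1-\theta)\xi_jw_j.$$

In particular, $\Psi$ is a nonnegative supermartingale. Apply (2) about the mean $y+pw_j$, and then use the concavity of $\phi$. As $1-p\ge\beta$, we obtain

$$\mathbb E\phi(\Psi')\le\phi(\Psi)-(1-\theta)\xi_jw_j\phi'(\Psi)-\beta pw_j^2\psi(y+w_j).$$

Now $p\,\psi(y+w_j)=\mathbb E[B\psi(\Psi')]$. Summing over all updates therefore gives

$$\mathbb E\sum\Big((1-\theta)\xi_jw_j\phi'(\Psi)+\beta Bw_j^2\psi(\Psi')\Big)\le n.\tag{3}$$

Let $A_s$ be the support of $\xi$ after scan $s\ge1$, and let $\Phi_s=\sum_{j\in A_s}w_j$. We count the scans with $A_s\ne\varnothing$, in two classes.

Suppose first that $\Psi\le6\Phi_s$ throughout scans $s$ and $s+1$. Every $j\in A_s$ has $B=1$ at its update in scan $s$, and $\xi_j=1$ at its update in scan $s+1$. The corresponding terms of (3) add up to at least

$$(1-\theta)\Phi_s\phi'(6\Phi_s)+\beta\psi(6\Phi_s)\sum_{j\in A_s}w_j^2.$$

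Since $\phi'(6x)\ge\phi'(x)/36$ and $\psi(6x)\ge\psi(x)/216$, this is $\Omega(1-\theta+\beta)$ by Lemma 4. Different values of $s$ use different terms. So the expected number of such $s$ is $O(n/(1-\theta+\beta))$.

Otherwise, take $l$ from Lemma 4 for the set $A_s$. At the end of scan $s$ we have $\Psi\le\Phi_s\le2W_l$, while at some point in the two scans $\Psi>6\Phi_s\ge4W_l$. So $\Psi$ crosses $[2W_l,4W_l]$ downward during scan $s$, or upward during scan $s+1$. By Doob's upcrossing inequality, a nonnegative supermartingale crosses an interval $[a,2a]$ upward at most once in expectation, and hence downward at most twice. There are $n$ intervals, so the expected number of these $s$ is at most $3n$. $\square$

PROOF OF THEOREM 1. For random update, let $\theta$ decrease to $\lambda$ in Lemma 5. For systematic scan with $\lambda<1$, do the same in Lemma 6. If $\lambda=1$, apply Lemma 6 to the process defined by $sR$, and let $s$ increase to 1. Each probability $\Pr(t^*>t)$ is continuous in $s$, so the bound on $\mathbb Et^*$ persists by Fatou's lemma. Now apply (1). $\square$

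## 4. Mixing beyond the threshold

Assume the hypotheses of Theorem 2. We may take $R$ to be the matrix of exact influences, so that its diagonal is zero and its entries are at most $1-2b$. Put

$$\eta=b/\Delta\le\tfrac12,\qquad \theta=1+\eta^K,\qquad \kappa=\eta^{38},$$

where $K\ge15$ will be chosen at the end. Fix $w>\mathbf 0$ with $Sw\le\theta w$, and let $T_{ij}=S_{ij}w_j/w_i$. Then

$$T_{ij}T_{ji}=R_{ij}R_{ji},\qquad e_i:=\theta-\sum_jT_{ij}\ge0,\qquad T_{ij}\le2.$$

We work in $L^2(\pi)$. Let $Q_i=I-P^{[i]}$. For a function $f$ and distinct sites $i,j$, define

$$a_i=\|Q_if\|,\qquad D_{ij}=2\langle Q_if,Q_jf\rangle+T_{ij}a_i^2+T_{ji}a_j^2.$$

Each of $a_i^2$ and $D_{ij}$ is the average of the same quantity computed after conditioning on the spins outside any set which contains the sites involved.

For a set $C$ of sites, let $H_C=\sum_{j\in C}Q_j$ and $\mathcal E_C=\sum_{j\in C}a_j^2$. Let ${\rm Var}_Cf$ be the expected variance of $f$ given the spins outside $C$. We omit the subscript when $C=[n]$. The operator $H_C$ is positive semidefinite, and its kernel consists of the functions of the spins outside $C$. So, for $\gamma>0$,

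$$\|H_Cf\|^2\ge\gamma\mathcal E_C\ \text{ for all }f\iff \gamma{\rm Var}_Cf\le\mathcal E_C\ \text{ for all }f.\tag{4}$$

Expanding the square gives

$$\|H_Cf\|^2=\sum_{j\in C}\Big(1-\sum_{k\in C}T_{jk}\Big)a_j^2+\sum_{\{j,k\}\subseteq C}D_{jk}.\tag{5}$$

In particular,

$$\|Hf\|^2=\mathcal D-(\theta-1)\mathcal E,\qquad\text{where }\ \mathcal D=\sum_je_ja_j^2+\sum_{\{j,k\}}D_{jk}.\tag{6}$$

We will see that $\mathcal D\ge0$. The task is to show that $\mathcal D$ cannot be too small.

### 4.1. Two sites

**LEMMA 7.** *Condition on all spins except those at $i$ and $j$. Write $f={\rm const}+u(x_i)+v(x_j)+h$, where $u$ and $v$ have mean zero and $h$ is orthogonal to all functions of one spin. In the conditional distribution:*

(i) $\langle Q_if,Q_jf\rangle\ge-S_{ij}a_ia_j$;

(ii) $\|h\|^2\le D_{ij}$ *and* $\|P^{[i]}u-T_{ji}v\|^2\le D_{ij}/b$.

*Moreover,* (iii) $R_{ji}\le R_{ij}/b$.

PROOF. By the singular value decomposition, the mean zero functions of $x_i$ and of $x_j$ have orthonormal bases $(u_r)$ and $(v_r)$ with

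$$P^{[i]}u_r=\sigma_rv_r,\qquad P^{[j]}v_r=\sigma_ru_r,\qquad \sigma_r\ge0.$$

Write ${\rm osc}$ for maximum minus minimum. The definition of influence gives $\sigma_r\,{\rm osc}\,v_r\le R_{ji}\,{\rm osc}\,u_r$ and $\sigma_r\,{\rm osc}\,u_r\le R_{ij}\,{\rm osc}\,v_r$. Hence $\sigma_r\le S_{ij}$.

Let $u=\sum\alpha_ru_r$ and $v=\sum\alpha'_rv_r$. Then $Q_if=\sum\alpha_r(u_r-\sigma_rv_r)+h$, and similarly for $Q_jf$. So

$$a_i^2=\sum_r(1-\sigma_r^2)\alpha_r^2+\|h\|^2,\qquad \langle Q_if,Q_jf\rangle=\|h\|^2-\sum_r(1-\sigma_r^2)\sigma_r\alpha_r\alpha'_r.$$

This proves (i), and also gives

$$D_{ij}\ge2\|h\|^2+\sum_r(1-\sigma_r^2)\big(T_{ij}\alpha_r^2+T_{ji}\alpha_r'^2-2\sigma_r\alpha_r\alpha'_r\big).$$

The last bracket is nonnegative. When multiplied by $T_{ji}$, it equals $(\sigma_r\alpha_r-T_{ji}\alpha'_r)^2+(S_{ij}^2-\sigma_r^2)\alpha_r^2$. Since $1-\sigma_r^2\ge2b$ and $T_{ji}\le2$, part (ii) follows.

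For (iii), choose the conditioning at which $R_{ji}$ is attained. Let $m$ be the joint law of $(x_i,x_j)$, with marginals $m_i,m_j\ge b$. Conditioning on $x_i$ shows that ${\rm d_{TV}}(m,m_i\otimes m_j)\le R_{ij}$. Conditioning on $x_j$ instead, the same distance equals $\sum_cm_j(c)\,{\rm d_{TV}}(m(\cdot\mid x_j=c),m_i)$. By the triangle inequality, this is at least $bR_{ji}$. $\square$

By averaging and Cauchy–Schwarz, (i) and the inequality $D_{ij}\ge0$ also hold without conditioning. The proof of (i) uses only the bounds on the two influences, and applies to spin sets of different sizes after padding with zero singular values. By (iii), the pairs with $R_{ij}>0$ form an undirected graph $G$ of maximum degree at most $\Delta$.

### 4.2. Four sites

Say that $r$ and $s$ are *joined* if $\max\{R_{rs},R_{sr}\}\ge\kappa$. An *obstruction* is a set $F$ of at most four sites, connected by joined pairs, such that either

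(a) $\sum_{s\in F}R_{si}\ge1-b$ for some $i\in F$; or

(b) $F=\{i,j,k,l\}$ and $|R_{ij}R_{ki}R_{li}-R_{ji}R_{kj}R_{lj}|\ge\kappa^3$.

**LEMMA 8.** *There is an absolute constant $K_1$ such that, for every obstruction $F$ and every $r\in F$,*

$$a_r^2\le\eta^{-K_1}\sum_{\{s,s'\}\subseteq F}D_{ss'}.$$

PROOF. It suffices to prove this after conditioning on the spins outside $F$. Let $\delta^2$ be the sum on the right in the conditional distribution. We write $O^*(X)$ for a quantity bounded in absolute value by $\eta^{-c}X$, where $c$ is an absolute constant which does not depend on $K$.

Joined pairs have $S_{rs}\ge\sqrt b\,\kappa$, and always $S_{rs}w_s\le2w_r$. So $w_r/w_s=O^*(1)$ for all $r,s\in F$.

*Step 1: the conditional means are almost linear.* Every configuration on $F$ has probability at least $b^4$. So, for any two sites of $F$ and any values of the remaining spins, both functions bounded in Lemma 7(ii) are $O^*(\delta)$ pointwise. The bound on $h$ shows that all mixed second differences of $f$ are $O^*(\delta)$. Therefore

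$$f(x)={\rm const}+\sum_{r\in F}g_r(x_r)+O^*(\delta)$$

for some functions $g_r$. Let $o_r={\rm osc}\,g_r$, and shift $g_r$ so that its extreme values are $\pm o_r/2$. Put $o=\delta+\max_ro_r$. Since $a_r\le o_r+O^*(\delta)$, it is enough to show that $o=O^*(\delta)$.

For the pair $r,s$, the functions $u,v$ of Lemma 7 agree with $g_r,g_s$ up to constants and errors $O^*(\delta)$. Let $\bar g_r(x)=\sum_c\mu_r(x,c)g_r(c)$. By Lemma 7(ii), as a function of $x_s$ alone, $\bar g_r$ equals $T_{sr}g_s(x_s)+{\rm const}+O^*(\delta)$. Changing one spin at a time, we obtain

$$\bar g_r(x)=c_r+\sum_{s\in F\setminus\{r\}}T_{sr}\,g_s(x_s)+O^*(\delta)\tag{7}$$

for a constant $c_r$.

*Step 2: the influences are almost attained.* We claim that, for distinct $r,s\in F$,

$$T_{sr}o_s=R_{sr}o_r+O^*(\delta).\tag{8}$$

If $R_{rs}=0$, both main terms vanish. Otherwise, note that changing $x_s$ moves $\bar g_r$ by at most $R_{sr}o_r$. So (7) gives $T_{sr}o_s\le R_{sr}o_r+O^*(\delta)$. In the same way, $T_{rs}o_r\le R_{rs}o_s+O^*(\delta)$. Multiply this second inequality by

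$$T_{sr}/R_{rs}\le b^{-1/2}w_r/w_s=O^*(1).$$

Since $T_{rs}T_{sr}=R_{rs}R_{sr}$, the result is $R_{sr}o_r\le T_{sr}o_s+O^*(\delta)$. This proves (8).

Applying (8) along joined pairs, we also find that

$$o=O^*(o_r+\delta)\qquad\text{for every }r\in F.\tag{9}$$

*Step 3: case* (a). To *raise* a site $s$ will mean to change $x_s$ from a fixed minimizer of $g_s$ to a fixed maximizer. Raise all the sites of $F\setminus\{i\}$. By (7) and (8), $\bar g_i$ increases by at least $(1-b)o_i-O^*(\delta)$. But any two update distributions at $i$ are within distance $1-2b$, so the increase is at most $(1-2b)o_i$. Hence $o_i=O^*(\delta)$, and (9) finishes this case.

*Step 4: case* (b). Fix $x_k$ and $x_l$, and consider the conditional law of $(x_i,x_j)$. For $r\in\{i,j\}$, let $M_r$ and $V_r$ be the mean and variance of $g_r(x_r)$ under this law. The covariance of $g_i$ and $g_j$ equals both ${\rm Cov}(\bar g_i,g_j)$ and ${\rm Cov}(g_i,\bar g_j)$. By (7),

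$$T_{ij}V_i-T_{ji}V_j=O^*(\delta o).\tag{10}$$

We will take the mixed second difference of (10) in $x_k$ and $x_l$.

For $s\in\{k,l\}$, let $\partial_s$ denote the change caused by raising $s$. Let $A_s,B_s$ solve

$$A_s=R_{si}+R_{ji}B_s,\qquad B_s=R_{sj}+R_{ij}A_s.$$

This system has determinant $1-S_{ij}^2\ge b$, and its inverse has nonnegative entries.

Suppose that raising $s$ moves the marginals of $x_i$ and $x_j$ by $d_i$ and $d_j$ in total variation. Then $d_i\le R_{si}+R_{ji}d_j$ and $d_j\le R_{sj}+R_{ij}d_i$. Hence $d_i\le A_s$ and $d_j\le B_s$.

On the other hand, taking expectations in (7) gives

$$\partial_sM_i=T_{si}o_s+T_{ji}\,\partial_sM_j+O^*(\delta),$$

and likewise with $i$ and $j$ exchanged. By (8), the pair $(A_so_i,B_so_j)$ satisfies the same two equations up to $O^*(\delta)$. Their determinant is again $1-S_{ij}^2$, so

$$\partial_sM_i=A_so_i+O^*(\delta),\qquad \partial_sM_j=B_so_j+O^*(\delta).\tag{11}$$

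Thus the means move by almost the largest amount which total variation permits. This fixes the second moments. Indeed, if $o_i>0$, the two functions $t\mapsto t\pm t^2/o_i$ are increasing on $[-o_i/2,o_i/2]$, and each has oscillation $o_i$ there. So

$$\partial_sM_i\pm\partial_s\mathbb E[g_i^2]/o_i\le d_io_i\le A_so_i.$$

By (11), $\partial_s\mathbb E[g_i^2]=O^*(\delta o)$, and this is trivial if $o_i=0$. The same holds at $j$. Since $V_r=\mathbb E[g_r^2]-M_r^2$, it follows from (11) that

$$\partial_k\partial_lV_i=-2A_kA_lo_i^2+O^*(\delta o),\qquad \partial_k\partial_lV_j=-2B_kB_lo_j^2+O^*(\delta o).$$

Substitute these into (10). By (8), we may replace $T_{ij}o_i$ by $R_{ij}o_j$, and $T_{ji}o_j$ by $R_{ji}o_i$. We get

$$o_io_j\,(R_{ij}A_kA_l-R_{ji}B_kB_l)=O^*(\delta o).$$

Now $A_s=(R_{si}+R_{sj}R_{ji})/(1-S_{ij}^2)$ and $B_s=(R_{sj}+R_{si}R_{ij})/(1-S_{ij}^2)$. On expanding, the cross terms cancel and leave

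$$R_{ij}A_kA_l-R_{ji}B_kB_l=\frac{R_{ij}R_{ki}R_{li}-R_{ji}R_{kj}R_{lj}}{1-S_{ij}^2}.$$

This has absolute value at least $\kappa^3$, so $o_io_j=O^*(\delta o)$. By (9), $o^2=O^*((o_i+\delta)(o_j+\delta))=O^*(\delta o)$. Hence $o=O^*(\delta)$. $\square$

### 4.3. Sites in no obstruction

Call a site $i$ *loaded* if $\sum_jR_{ji}\ge1-b/2$. Put $C_i=\{i\}\cup\{j:R_{ji}\ge\kappa\}$.

**LEMMA 9.** *Suppose that $i$ is loaded and lies in no obstruction, and let $C=C_i$. Then:*

(i) *there is $l\in C\setminus\{i\}$ with $R_{lj}\ge\eta^6$ for all $j\in C\setminus\{l\}$;*

(ii) *$S_{jk}\le\kappa\eta^{-9}$ for all $j\in C$ and $k\notin C$.*

PROOF. The sites $s$ with $R_{si}<\eta/2$ have total influence at most $b/2$ on $i$. If there were at most two other neighbors, they would form an obstruction of type (a) with $i$. So there are distinct $l_1,l_2,l_3\in C$, each with influence at least $\eta/2$ on $i$.

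Let $j\in C\setminus\{i\}$, and let $l,l'$ be any two of $l_1,l_2,l_3$ which differ from $j$. The set $\{i,j,l,l'\}$ is connected by joined pairs, and is not an obstruction. Using $R_{ij}\ge bR_{ji}$ and $R_{ji}\ge\kappa$, we get

$$R_{ji}R_{lj}R_{l'j}\ge R_{ij}R_{li}R_{l'i}-\kappa^3\ge R_{ji}\big(b\eta^2/4-\kappa^2\big).$$

Hence $R_{lj}\ge\eta^3/8\ge\eta^6$. This proves (i), with $l=l_1$.

For (ii), it suffices by Lemma 7(iii) to show that $R_{kj}\le\kappa\eta^{-8}$. This is clear if $R_{kj}<\kappa$, which includes the case $j=i$. Otherwise, take $l\in\{l_1,l_2,l_3\}\setminus\{j\}$. The set $\{i,j,k,l\}$ is connected by joined pairs, and $R_{ki}<\kappa$. So

$$R_{ji}R_{kj}R_{lj}\le R_{ij}R_{ki}R_{li}+\kappa^3\le R_{ji}\cdot2\kappa/b.$$

Since $R_{lj}\ge\eta^6$, we obtain $R_{kj}\le\kappa\eta^{-8}$. $\square$

**LEMMA 10.** *Let $Y$ be the set of loaded sites which lie in no obstruction. Then*

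$$\sum_{i\in Y}a_i^2\le\eta^{-18}\mathcal D+b^2\mathcal E/512.$$

PROOF. Fix $i\in Y$, take $C$ and $l$ from Lemma 9, and let $C'=C\setminus\{l\}$. We first bound the spectral gap on $C$.

For $j\in C'$ we have $T_{jl}\ge S_{jl}^2/2\ge b\eta^{12}/2\ge\eta^{14}$. Hence

$$\sum_{k\in C'}T_{jk}\le\theta-\eta^{14}\le1-\eta^{15}.$$

By (5) and (4), ${\rm Var}_{C'}f\le\eta^{-15}\mathcal E_{C'}$.

Now condition on the spins outside $C$, and regard the configuration on $C'$ as a single spin. Its influence on $l$ is at most $1-2b$, and the influence of $l$ on it is at most 1. The geometric mean of these is at most $1-b$. Applying Lemma 7(i) and (4) to this two-site system gives

$${\rm Var}_Cf\le b^{-1}\big(a_l^2+{\rm Var}_{C'}f\big)\le\eta^{-16}\mathcal E_C.$$

By (4) again, $\|H_Cf\|^2\ge\eta^{16}\mathcal E_C\ge\eta^{16}a_i^2$.

We next bound $\|H_Cf\|^2$ from above using (5). For $j\in C$ we have $1-\sum_{k\in C}T_{jk}\le e_j+\sum_{k\notin C}T_{jk}$. Lemma 7(i) gives $T_{jk}a_j^2\le D_{jk}+S_{jk}(a_j^2+a_k^2)$. With Lemma 9(ii), and writing $k\sim j$ for adjacency in $G$, we find that

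$$\eta^{16}a_i^2\le\sum_{j\in C_i}\Big(e_ja_j^2+\sum_{k\ne j}D_{jk}+\kappa\eta^{-9}\sum_{k\sim j}(a_j^2+a_k^2)\Big).$$

Sum this over $i\in Y$. Each $j$ lies in at most $\Delta+1\le\eta^{-1}$ of the sets $C_i$, so

$$\eta^{16}\sum_{i\in Y}a_i^2\le\eta^{-1}\big(2\mathcal D+2\Delta\kappa\eta^{-9}\mathcal E\big).$$

Thus $\sum_{i\in Y}a_i^2\le\eta^{-18}\mathcal D+\kappa\eta^{-27}\mathcal E$. Finally, $\kappa\eta^{-27}=\eta^{11}\le b^2/512$. $\square$

### 4.4. The spectral gap and mixing

PROOF OF THEOREM 2. Let $L$ be the set of loaded sites and $U$ its complement. For each $i\in L\setminus Y$, choose an obstruction containing $i$ and apply Lemma 8. An obstruction has diameter at most 3 in $G$, so any pair of sites is used for at most $4\Delta^3\le\eta^{-3}$ values of $i$. Together with Lemma 10, this gives

$$\sum_{i\in L}a_i^2\le\eta^{-K_2}\mathcal D+b^2\mathcal E/512,\tag{12}$$

where $K_2\ge18$ is an absolute constant which does not depend on $K$. Take $K=K_2+12$.

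Suppose first that $\sum_{i\in L}a_i^2\ge b^2\mathcal E/256$. Then (12) gives $\mathcal D\ge\eta^{K_2}b^2\mathcal E/512\ge\eta^{K-1}\mathcal E$. By (6),

$$\|Hf\|^2\ge(\eta^{K-1}-\eta^K)\mathcal E\ge\eta^K\mathcal E.$$

Otherwise, write the vector $a=(a_i)$ as $a_U+a_L$, so that $\|a_L\|_2\le b\|a\|_2/16$. The principal submatrix $R_U$ has column sums at most $1-b/2$. Hence $\lambda(S_U)\le\lambda(R_U)\le1-b/2$. Since $\|S\|_2\le2$,

$$a^{\rm T}Sa=a_U^{\rm T}Sa_U+a_L^{\rm T}S(a+a_U)\le(1-b/2)\mathcal E+b\mathcal E/4.$$

By Lemma 7(i), $\|Hf\|^2\ge\mathcal E-a^{\rm T}Sa\ge b\mathcal E/4\ge\eta^K\mathcal E$.

So $\|Hf\|^2\ge\eta^K\mathcal E$ for every $f$. By (4),

$${\rm Var}\,f\le\eta^{-K}\sum_j\|Q_jf\|^2.\tag{13}$$

The random update matrix is $I-H/n$, so its spectral gap is at least $\eta^K/n$. $\square$

The corollary follows from (13) by known results, which we now state. Write ${\rm Ent}_B$ for the expected conditional entropy given the spins outside $B$. A distribution is *$\zeta$-spectrally independent* if, under every conditioning of a set of spins, all functions $g_j$ satisfy

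$${\rm Var}\Big(\sum_jg_j(x_j)\Big)\le(1+\zeta)\sum_j{\rm Var}\,g_j(x_j).$$

Let $\pi$ be any distribution on $[q]^n$ with all conditional probabilities at least $b$.

**(A)** (Chen, Liu and Vigoda [9].) Suppose that $\pi$ is $\zeta$-spectrally independent, $0<\alpha<1$ and $n\ge n_0(b,\zeta,\alpha)$. Then ${\rm Ent}\,f\le C_1(b,\zeta,\alpha)\,\mathbb E_B\,{\rm Ent}_Bf$ for all $f\ge0$, where $B$ is a uniformly random set of $\lceil\alpha n\rceil$ sites. Also, the inequality

$${\rm Ent}\,f\le C_2\sum_j{\rm Ent}_{\{j\}}f\qquad(f\ge0)\tag{14}$$

implies that $\tau_{\rm r}(\frac14)=O_{C_2,b}(n\log n)$.

**(B)** (Blanca and Rafid [3, Theorems 1.2 and 1.7].) Suppose that each heat bath update commutes with all but at most $\Delta$ others. If ${\rm Var}\,f\le C\sum_j\|Q_jf\|^2$ for all $f$, then a scan in any order multiplies the variance by at most $1-1/(1+C\Delta^2)$. If (14) holds, then $\tau_{\rm s}(\frac14)=O_{C_2,b,\Delta}(\log n)$.

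PROOF OF COROLLARY 3. Updates at sites which are not adjacent in $G$ commute. So (i) follows from (13) and (B).

For (ii), it suffices to prove (14) with $C_2$ depending only on $b$ and $\Delta$. The hypotheses of Theorem 2 are preserved by conditioning. Applying (13) to sums $\sum_jg_j(x_j)$, as in [1], shows that $\pi$ is $\eta^{-K}$-spectrally independent. We now apply (A) with $\alpha=b/(4e\Delta)$, and repeat the shattering argument of [9], since our interactions need not be pairwise.

On any $k$ sites, a conditional distribution of $\pi$ has all its probabilities in $[b^k,1]$. Holley–Stroock comparison with the uniform distribution therefore gives (14) on those sites, with constant $b^{-k}$. This disposes of bounded $n$.

Since $\pi$ is positive, it is a Markov random field on $G$. So the components of $G[B]$ are independent given the spins outside $B$, and ${\rm Ent}_Bf$ is at most the sum of the corresponding terms for the components. For $n\ge1/\alpha$, a given site lies in a component of size $k$ with probability at most $(e\Delta)^k(2\alpha)^k=(b/2)^k$. Hence

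$$\mathbb E_B\,{\rm Ent}_Bf\le\sum_{k\ge1}(b/2)^kb^{-k}\sum_j{\rm Ent}_{\{j\}}f=\sum_j{\rm Ent}_{\{j\}}f.$$

Together with (A), this proves (14). $\square$

**REMARK 1.** The constants in Corollary 3(ii), unlike those in Theorem 2 and Corollary 3(i), are not shown to be polynomial in $\Delta/b$.
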